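\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmnonum}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{qsnonum}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Displaceable monotone Lagrangians]{On the topology of displaceable monotone Lagrangians, Reidemeister torsion, and free circle actions}
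\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a closed, spin, monotone Lagrangian that is displaceable by a Hamiltonian isotopy. We prove, in every dimension, that the classical Reidemeister torsion of $L$ is a power of a difference of two values of its superpotential. We also prove that the Euler characteristic of its Floer cohomology over $\F[t]$ depends only on the ranks of the local systems, and not on the field. Three complete classifications follow. An orientable 3-manifold, a simply connected spin 5-manifold, or a spin spherical space form of odd dimension occurs as a displaceable monotone Lagrangian if and only if it carries a free circle action. We also obtain new obstructions to monotone Lagrangian embeddings in $\C^n$.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

A closed monotone Lagrangian that can be moved off itself by a Hamiltonian isotopy has no Floer homology, whatever coefficients are used. This restricts its topology. The restrictions are best understood in dimension three.

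\begin{thmnonum}
Let $L$ be a closed, orientable, monotone Lagrangian 3-manifold.
\begin{itemize}
\item (Damian \cite{Da}, Evans--K\k{e}dra \cite{EK}) If $L\subset\C^3$, then $L$ is the product of a circle and a surface.
\item (Damian \cite{Da}) If $L$ is displaceable and $\pi_1(L)$ is infinite, then $\pi_1(L)$ has a subgroup of finite index with non-trivial centre.
\item (Charette \cite{Ch2}) If the Floer homology of $L$ vanishes for some complex local system of rank one, then the triple cup product on $H^1(L;\C)$ is zero when $b_1(L)$ is even, and has maximal rank when $b_1(L)$ is odd.
\end{itemize}
\end{thmnonum}

Outside $\C^3$, these statements leave infinitely many Seifert manifolds undecided, and they say nothing when $\pi_1(L)$ is finite. Related results hold for monotone Lagrangians in $\C P^3$ \cite{Ko2}. Others hold in higher dimensions, under hypotheses on the universal cover \cite{Da,Da2,Fu2,Li}. The basic problem has remained open.

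\begin{qsnonum}
Which closed manifolds are displaceable monotone Lagrangians of some symplectic manifold?
\end{qsnonum}

We answer it for all orientable 3-manifolds and for two classes in higher dimensions. The obstruction we use is the torsion of the acyclic Floer complex. Charette \cite{Ch1,Ch2} studied such a torsion for the pearl complex, and proved its invariance for 3-manifolds. Here we compute the Floer-theoretic version for every displaceable Lagrangian, and compare the result with the classical torsion.

Throughout, $(M^{2n},\omega)$ is geometrically bounded; for instance it may be closed, or convex at infinity. Lagrangians are closed and connected, and $\pi=\pi_1(L)$. \emph{Displaceable} means displaceable by a compactly supported Hamiltonian isotopy. Three invariants appear in our statements.

\subsubsection*{The superpotential: see \S\ref{sec:floer}}
Counting the discs of Maslov index two through a point of $L$ gives a central element $W\in\Z[\pi]$. A local system $E$ over a field $\F$ has \emph{curvature} $w\in\F$ if $W$ acts on it as multiplication by $w$. Local systems of rank one always have a curvature, as do irreducible complex ones of finite rank.

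\subsubsection*{The Floer Euler characteristic: see \S\ref{sec:degree}}
Two local systems $E,E'$ of equal curvature have a Floer cohomology over $\F[t]$, with $|t|=2$. It is the counterpart of the positive quantum homology of Biran--Cornea \cite{BC}. If $L$ is displaceable, it has finite dimension over $\F$. We write $\chi(E,E')$ for its Euler characteristic.

\subsubsection*{Reidemeister torsion: see \S\ref{sec:curved}}
If $H^*(L;F)=0$ for a local system $F$, then $\Delta(F)$ is the Reidemeister torsion of the cochain complex of $L$. It is normalized so that a circle with holonomy $y$ has torsion $\pm(y-1)^{-1}$.

\subsection{Main results}

\begin{mainthm}\label{thm:main}
Let $L$ be a closed connected manifold in one of the following classes:
\begin{itemize}
\item[(a)] orientable 3-manifolds;
\item[(b)] simply connected spin 5-manifolds;
\item[(c)] spin spherical space forms of odd dimension $n\geq 3$.
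\end{itemize}
The following are equivalent.
\begin{enumerate}
\item $L$ is diffeomorphic to a displaceable monotone Lagrangian of some geometrically bounded symplectic manifold.
\item $L$ admits a free circle action.
\item $L$ is, respectively, \textup{(a)} a principal circle bundle over an orientable surface; \textup{(b)} a connected sum of $r\geq0$ copies of $S^2\times S^3$; \textup{(c)} a lens space $L(p;1,\dots,1)$ with $p\geq1$.
\end{enumerate}
\end{mainthm}

Suppose that $M$ is closed and $[\omega]=c_1(M)$, as for a Fano manifold. Then every Lagrangian with $b_1=0$ is monotone. So every Lagrangian rational homology 3-sphere in $M$ other than $S^3$ and the $L(p,1)$ is non-displaceable, whether or not its Floer homology vanishes. The same holds for every simply connected spin Lagrangian 5-manifold with torsion in its homology.

Theorem \ref{thm:main} is deduced from a statement that holds in all dimensions.

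\begin{mainthm}\label{thm:torsion}
Let $L$ be an oriented, spin, monotone and displaceable Lagrangian. There are an integer $\kappa$ and elements $g,g'\in\pi$ with the following property. Let $\F$ be any field. Let $E,E'$ be local systems over $\F$, of finite ranks $e,e'$ and curvatures $w,w'$.
\begin{enumerate}
\item If $w=w'$, then $\chi(E,E')=\kappa ee'$.
\item If $H^*(L;\Hom(E,E'))=0$, then
$$\Delta(\Hom(E,E'))=\pm\det E(g)^{e'}\,\det E'(g')^{e}\;(w-w')^{-\kappa ee'}.$$
In this case $w=w'$ forces $\kappa=0$, and the last factor is then read as $1$.
\end{enumerate}
\end{mainthm}

For comparison, a principal circle bundle with base $B$ and fibre $h$ has torsion $\det(F(h)-1)^{-\chi(B)}$. Thus $W$ plays the part of the fibre, and $\kappa$ that of the Euler characteristic of the base.

Every closed Lagrangian of $\C^n$ is displaceable, so the next result applies there.

\begin{maincor}\label{cor:fibre}
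Let $L$ be as in Theorem \ref{thm:torsion}. Suppose that $L$ is the mapping torus of a diffeomorphism $\psi$ of a connected manifold $N$. Then there is $r\geq1$ such that the Lefschetz number of $\psi^j$, $j\geq1$, equals $\chi(N)$ if $r$ divides $j$ and is zero otherwise. If $\chi(N)\neq0$, then the minimal Maslov number of $L$ is two.
\end{maincor}

Fukaya \cite{Fu1} proposed torsion as a secondary obstruction to disjoining Lagrangians. Invariance theorems in other settings are due to Sullivan \cite{Su}, Lee \cite{Le} and Abouzaid--Kragh \cite{AK}. From the last of these we take the idea of cutting an isotopy into short pieces and filtering by action. Seidel \cite{Se} used a different secondary Euler characteristic to restrict disjoinable Lagrangian spheres.

Two ingredients are added here. First, the two curvatures may differ, so that $d^2\neq0$; the Floer differential still has a torsion. Second, we keep track of the power of $t$ in the torsion, uniformly in the coefficients. The proof has four steps.\\

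\noindent\textit{Step 1: Curved torsion.} In \S\ref{sec:setting} we define torsion when $d^2$ is a scalar. We show that it is computed by the leading part of $d$.\\

\noindent\textit{Step 2: Invariance.} In \S\ref{sec:invariance} we prove that a Hamiltonian isotopy changes the torsion by a monomial whose exponents do not depend on the coefficients.\\

\noindent\textit{Step 3: The superpotential.} In \S\ref{sec:formula} we evaluate the torsion on a small Hamiltonian. This gives Theorem \ref{thm:torsion} and Corollary \ref{cor:fibre}.\\

\noindent\textit{Step 4: Classification.} In \S\ref{sec:topology} we construct the examples and exclude all other manifolds.

\subsection{Examples}

\subsubsection*{The hypotheses}
Monotonicity cannot be dropped from Theorem \ref{thm:main}, since $Y\#(S^1\times S^2)$ is a Lagrangian of $\C^3$ for every closed orientable 3-manifold $Y$ \cite{EEMS}. Displaceability cannot be weakened to the vanishing of Floer homology over $\C$. Indeed, the Chiang Lagrangian in $\C P^3$ has that property \cite{EL}, and its fundamental group is finite and non-abelian. We do not classify such Lagrangians. Nor do we know whether (1) implies (2) outside the three classes above.

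\subsubsection*{An obstruction invisible to the cohomology ring}
View $S^3$ as the unit quaternions. The diffeomorphisms $(a,b)\mapsto(ab,b)$ and $(a,b)\mapsto(a,ba)$ of $S^3\times S^3$ generate all of $SL_2(\Z)$ on $H^3$. Let $\psi$ induce a matrix $A$ of trace $1$ or $3$. Its mapping torus has the integral cohomology ring of $S^1\times S^6$, and its universal cover has homology in odd degree. The Lefschetz number of $\psi$ is $2-\tr A\neq0$, whereas $\chi(S^3\times S^3)=0$. By Corollary \ref{cor:fibre}, the mapping torus is not a displaceable monotone Lagrangian in any $M$. The manifold $S^1\times S^6$ is one, by Proposition \ref{prop:construction}.

\section{Definitions and setting}\label{sec:setting}

\subsection{The torsion of a curved complex}\label{sec:curved}

Let $K$ be a field and $\lambda\in K$. A \emph{$\lambda$-complex} is a finite dimensional $\Z/2$-graded vector space $C=C^0\oplus C^1$, with preferred bases $c_0,c_1$ and an odd endomorphism $d$ such that $d^2=\lambda$. We call it \emph{contractible} if $\lambda\neq0$, or if $\lambda=0$ and $C$ is acyclic. In both cases $\dim C^0=\dim C^1$.

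\begin{dfn}
Let $C$ be contractible. If $\lambda\neq0$, put
$$\tau(C)=\det(d\colon C^1\to C^0)\in K^\times/\pm\lambda^{\Z}.$$
If $\lambda=0$, choose a basis $s_i$ of a complement of $\ker d$ in $C^i$, and put
$$\tau(C)=\frac{\det[ds_1,s_0/c_0]}{\det[ds_0,s_1/c_1]}\in K^\times/\pm1.$$
\end{dfn}

The second formula is the usual torsion of a periodic complex \cite{Mi1,Ch2}. It also defines $\Delta(F)$, when applied to the Morse cochain complex with coefficients in $F$. We write $d_{yx}$ for the coefficient of the basis vector $y$ in $dx$.

\begin{lem}\label{lem:elim}
\begin{enumerate}
\item Reversing the parity inverts $\tau$. Consider a short exact sequence $0\to C'\to C\to C''\to0$ of $\lambda$-complexes with compatible bases. If two terms are contractible then so is the third, and $\tau(C)=\tau(C')\tau(C'')$.
\item Let $a,b$ be basis vectors with $u=d_{ba}\neq0$. The remaining basis vectors span a $\lambda$-complex $\bar C$ with differential
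$$\bar d_{yx}=d_{yx}-d_{ya}u^{-1}d_{bx}.$$
It is contractible if and only if $C$ is. In that case $\tau(C)=u^{\pm1}\tau(\bar C)$, with exponent $+1$ exactly when $a$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
For $\lambda=0$, part (1) is standard \cite[\S3]{Mi1}. For $\lambda\neq0$, it follows from the formula for a block triangular determinant and from $\det(d|_{C^0})\det(d|_{C^1})=\lambda^{\dim C^0}$.

For (2), replace the basis vector $b$ by $u^{-1}da$. This change of basis has determinant one. The vectors $a$ and $u^{-1}da$ span a contractible subcomplex of torsion $u^{\pm1}$, and the quotient is $\bar C$.
\end{proof}

Now let $K=\F(t)$ and $\lambda\in\F t$. We call $C$ \emph{graded} if the basis vectors have degrees $|x|\in\Z$ lifting their parity, and
$$d_{yx}\in\F\,t^{j(x,y)},\qquad 2j(x,y)=|x|+1-|y|.$$
Fix $\sigma>0$ and a real function $\gamma$ on the basis. The \emph{weight} of the entry $d_{yx}$ is
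$$v(x,y)=\sigma j(x,y)+\gamma(y)-\gamma(x).$$

\begin{lem}\label{lem:leading}
Let $C$ be graded, and suppose that all entries of negative weight vanish. Let $d_0$ consist of the entries of weight zero. Then $d_0^2=0$. If $(C,d_0)$ is acyclic, then $(C,d)$ is contractible, and its torsion is the class of $\tau(C,d_0)$.
\end{lem}

\begin{proof}
Weights add under composition, and the diagonal entries of $d^2$ have weight $\sigma>0$. So the weight zero part of $d^2=\lambda$ reads $d_0^2=0$.

If $C\neq0$, choose a non-zero entry $u=d_{ba}$ of $d_0$. Apply Lemma \ref{lem:elim}(2) with this same entry to both $d$ and $d_0$. Since $v(a,b)=0$, we have $v(x,y)=v(x,b)+v(a,y)$. Hence $\bar d$ is graded and has no entries of negative weight, and its weight zero part is $\overline{d_0}$. Both torsions change by the same power of $u$. We conclude by induction on $\dim C$.
\end{proof}

\subsection{The Floer complex and its torsion}\label{sec:floer}

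We recall the monotone Floer complex with local coefficients. See \cite{Oh1,Oh2,BC,Da,Ko1,Sh} for transversality, compactness and orientations.

Let $L\subset M$ be oriented and spin. \emph{Monotone} means that $\omega=\frac\sigma2\mu$ on $\pi_2(M,L)$ for some $\sigma>0$, where $\mu$ is the Maslov index. Since $L$ is oriented, $\mu$ is even. For a generic almost complex structure, put
$$W=\sum_u\pm[\partial u]\in\Z[\pi].$$
The sum is over the holomorphic discs of Maslov index two through a generic base point $*\in L$. This element does not depend on the almost complex structure. Moving the base point around loops shows that it is central.

A \emph{Floer datum} $\D=(H,J)$ consists of a time-dependent, compactly supported Hamiltonian and a time-dependent compatible almost complex structure. Outside a compact set, $J$ equals a fixed geometrically bounded structure. By a \emph{chord} we mean a trajectory $x\colon[0,1]\to M$ of $H$ with ends on $L$ that is homotopic to a constant path through paths with ends on $L$.

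A \emph{marking} of $x$ consists of such a homotopy, called a capping, together with paths in $L$ from $*$ to $x(0)$ and to $x(1)$. The capping defines the action $\A_H(x)$. If $x$ is non-degenerate, it also defines a degree $|x|\in\Z$.

Suppose that $\D$ is regular and that all its chords are marked. Let $E,E'$ be local systems over $\F$ with curvatures $w,w'$. Put
$$C(\D;E,E')=\bigoplus_x\Hom(E_{x(0)},E'_{x(1)})\otimes\F[t,t^{-1}].$$
The differential counts rigid Floer strips $u$ from $x$ to $y$. Each strip acts by parallel transport along its two boundary arcs, multiplied by $\pm t^{j(u)}$. Here $2j(u)$ is the Maslov index of $u$ closed up by the two cappings. The index formula gives $2j(u)=|x|+1-|y|$. By monotonicity, the energy of $u$ is
\begin{equation}\label{eq:energy}
\sigma j(u)+\A_H(y)-\A_H(x).
\end{equation}
Bubbling of Maslov two discs gives
$$d^2=\lambda=\pm(w-w')\,t.$$

Continuation maps commute with $d$ even when $\lambda\neq0$. Indeed, a bubble in a one-dimensional space of continuation strips would leave a solution of negative index. When $\lambda=0$, the cohomology is independent of $\D$. This holds for local systems of infinite rank as well.

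Now let $E,E'$ have finite ranks $e,e'$. Choose bases of the fibres $E_*$ and $E'_*$, and transport them along the markings. After extending scalars to $\F(t)$, we get a graded $\lambda$-complex. If it is contractible, we denote its torsion by $\tau(\D;E,E')$. This does not depend on the bases of $E_*$ and $E'_*$, because there are as many even chords as odd ones.

\begin{dfn}
A \emph{monomial} is a function of $(\F,E,E')$ of the form
$$\pm\det E(g)^{e'}\,\det E'(g')^{e}\;t^{jee'},$$
where $g,g'\in\pi$ and $j\in\Z$ do not depend on $(\F,E,E')$.
\end{dfn}

Monomials form a group. Changing the paths at one chord changes $ee'$ basis vectors by a matrix $E(g)^{-1}\otimes E'(g')$. Changing its capping multiplies these vectors by a power of $t$. So \emph{a change of markings multiplies the torsion by a monomial}.

\section{Invariance of torsion}\label{sec:invariance}

We do not analyse bifurcations. We use instead that the local Floer complex of an isolated chord is defined over $\Z$, where every acyclic based complex has torsion $\pm1$. Neighbourhoods of Floer data are taken in the $C^\infty$ topology, among data that agree outside a fixed large compact set.

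\begin{prop}\label{prop:local}
Let $\D=(H,J)$ be a Floer datum, not necessarily regular, with finitely many chords. Then $\D$ has a neighbourhood $\mathcal U$ in which any two regular data $\D_0,\D_1$ can be marked so that the following holds for all $(\F,E,E')$. The complex $C(\D_0;E,E')$ is contractible if and only if $C(\D_1;E,E')$ is, and in that case their torsions are equal.
\end{prop}

\begin{proof}
Let $p_1,\dots,p_r$ be the chords of $H$, and mark them. Choose disjoint $C^0$-balls $N_i$ around the $p_i$ in the space of paths with ends on $L$. Take them so small that the marking of $p_i$ extends continuously over $N_i$.

If $\mathcal U$ is small, every chord of a datum in $\mathcal U$ lies in some $N_i$, and it inherits a marking. For $x\in N_i$ put $\gamma(x)=\A_H(p_i)$. As $\mathcal U$ shrinks, the actions of these chords converge to the values of $\gamma$.

Let $f\colon C(\D_0)\to C(\D_1)$ and $\bar f\colon C(\D_1)\to C(\D_0)$ be continuation maps. Define them by small regular perturbations of a short path between $\D_0$ and $\D_1$ in $\mathcal U$. Consider the solutions that define the two differentials, the maps $f$ and $\bar f$, and the usual homotopies from $\bar ff$ and $f\bar f$ to the identity. For such a solution $u$ from $x$ to $y$, put
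$$v(u)=\sigma j(u)+\gamma(y)-\gamma(x).$$
By \eqref{eq:energy} and its analogue for continuation strips, the energy of $u$ differs from $v(u)$ by at most some $\delta$. This $\delta$ tends to zero as $\mathcal U$ shrinks. The values of $v$ lie in a finite union of cosets of $\sigma\Z$, which does not depend on $\mathcal U$. So for small $\mathcal U$ we always have $v(u)\geq0$. Moreover, solutions with $v(u)=0$ have energy at most $\delta$.

\smallskip
\noindent\textbf{Claim}: if $\mathcal U$ is small and $v(u)=0$, then all the paths $u(s,\cdot)$ lie in a single $N_i$.

Suppose not. Then there are solutions $u_\nu$ whose data converge to $\D$ and whose energies tend to zero, and numbers $s_\nu$ with $u_\nu(s_\nu,\cdot)\notin\bigcup_iN_i$. The energy is too small for bubbling. So a subsequence of the translates $u_\nu(s_\nu+\cdot,\cdot)$ converges in $C^\infty_{\rm loc}$ to a solution for $\D$ of zero energy. That solution is one of the chords $p_i$, which is a contradiction. The claim follows, because $\R$ is connected and the $N_i$ are disjoint.

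\smallskip
A solution that stays in $N_i$ has $j(u)=0$, and its parallel transport is the identity in our bases. Hence the weight zero parts of the differentials, of $f$, of $\bar f$ and of the homotopies are integer matrices tensored with the identity of $\Hom(E_*,E'_*)$. These matrices do not depend on $(\F,E,E')$.

The moduli spaces of weight zero have no bubbling, and they can only break into pieces of weight zero. So the usual relations hold between these integer matrices. Therefore the weight zero part of $f$ is a chain homotopy equivalence of based complexes of free abelian groups, tensored with $\Hom(E_*,E'_*)$. Its cone over $\Z$ is acyclic, and so has torsion $\pm1$ over every field.

The cone of $f$ is a graded $\lambda$-complex with no entries of negative weight. By Lemma \ref{lem:leading}, it is contractible and has trivial torsion. Lemma \ref{lem:elim}(1) completes the proof.
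\end{proof}

\begin{thm}\label{thm:monomial}
Suppose that $L$ is displaceable, and let $\D$ be a marked regular datum. Then all the complexes $C(\D;E,E')$ are contractible, and $\tau(\D;E,E')$ is represented by a monomial.
\end{thm}

\begin{proof}
Join $\D$ by a generic path of Floer data to a datum with no chords. Along a generic path, the only degeneracies of chords are finitely many births and deaths. So every datum on the path has finitely many chords.

Cover the path by finitely many neighbourhoods as in Proposition \ref{prop:local}, with consecutive ones overlapping. Choose a regular datum in each overlap. At the end of the path the complex is zero, and its torsion is $1$. Going back along the path, contractibility is preserved, and the torsion changes only when we change markings. These changes do not depend on $(\F,E,E')$, and each contributes a monomial.
\end{proof}

\section{Torsion and the superpotential}\label{sec:formula}

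From now on $L$ is displaceable, except in \S\ref{sec:construction}.

\subsection{The degree of the torsion}\label{sec:degree}

Let $H$ be a $C^2$-small extension of a Morse function on $L$. Its chords are the critical points, and we give them the constant cappings. By \eqref{eq:energy}, every strip has $j(u)\geq0$. So the differential is defined on
$$C^+(E,E')=\bigoplus_x\Hom(E_x,E'_x)\otimes\F[t].$$
For a suitable $J$, the strips with $j(u)=0$ are the gradient lines \cite{Fl,Oh2}. Thus $C^+/tC^+$ is the Morse cochain complex of $L$ with coefficients in $\Hom(E,E')$. We fix such a datum $\D$.

If $w=w'$, then $C^+$ is a complex. It becomes acyclic when $t$ is inverted. So its cohomology has finite dimension over $\F$, and we put
$$\chi(E,E')=\sum_i(-1)^i\dim_\F H^i(C^+(E,E')).$$

\begin{lem}\label{lem:pairs}
Suppose that $w=w'$. Then $\tau(\D;E,E')\in\F^\times t^{\chi(E,E')}$. Moreover, $H^*(L;\Hom(E,E'))$ has a homogeneous basis that is divided into pairs $(a,b)$, with $|a|-|b|$ odd and positive, such that
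\begin{equation}\label{eq:pairs}
\chi(E,E')=\sum_{(a,b)}(-1)^{|b|}\,\frac{|a|-|b|+1}{2}.
\end{equation}
\end{lem}

\begin{proof}
Apply the graded Smith normal form over $\F[t]$. It writes $C^+$ as a direct sum of complexes with two generators $a,b$ and $da=t^jb$, where $j\geq0$. There is no summand with zero differential, since $C^+[t^{-1}]$ is acyclic. The change of basis is invertible over $\F[t]$, so its determinants lie in $\F^\times$.

Each summand has $2j=|a|-|b|+1$. It contributes $(-1)^{|b|}j$ both to the exponent of $t$ in the torsion and to $\chi(E,E')$. The generators of the summands with $j>0$ give a basis of $H^*(C^+/tC^+)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torsion}}

By Theorem \ref{thm:monomial}, there are $g,g'$ and $\kappa$ such that
\begin{equation}\label{eq:monomial}
\tau(\D;E,E')=\pm\det E(g)^{e'}\det E'(g')^e\;t^{\kappa ee'}
\end{equation}
for all $(\F,E,E')$. When $\lambda\neq0$, this holds modulo powers of $\lambda$. If $w=w'$, we compare the exponents of $t$ using Lemma \ref{lem:pairs}, and obtain (1).

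Now suppose that $H^*(L;\Hom(E,E'))=0$. Apply Lemma \ref{lem:leading} with $\gamma=0$. Then $d_0$ is the Morse differential, so $\tau(\D;E,E')$ is the class of $\Delta(\Hom(E,E'))\in\F^\times$.

If $w=w'$, then \eqref{eq:monomial} gives $\kappa=0$ and the stated formula. If $w\neq w'$, then $\Delta$ equals the right side of \eqref{eq:monomial} times $\lambda^k$, for some integer $k$. Since $\Delta$ does not involve $t$ and $\lambda=\pm(w-w')t$, we must have $k=-\kappa ee'$. This is (2).\qed

\subsection{Proof of Corollary \ref{cor:fibre}}

Let $\F=\Q(x,x')$. Let $E,E'$ be the local systems of rank one pulled back from the circle, with holonomies $x$ and $x'$. Their curvatures are $V(x)$ and $V(x')$, where the Laurent polynomial $V$ is the image of $W$.

The local system $\Hom(E,E')$ is acyclic. Put $y=x'/x$. Orient the circle suitably. Then, up to sign and a power of $y$, the torsion of $\Hom(E,E')$ is the Lefschetz zeta function \cite{Mi2}
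$$\zeta(y)=\prod_i\det\bigl(1-y\psi^*|H^i(N;\Q)\bigr)^{(-1)^{i+1}}=\exp\sum_{j\geq1}\Lambda(\psi^j)\frac{y^j}{j}.$$
Here $\Lambda$ denotes the Lefschetz number. The rational function $\zeta$ has degree $-\chi(N)$, and $\zeta(0)=1$. Theorem \ref{thm:torsion}(2) gives integers $k,l$ with
$$\zeta(x'/x)=\pm x^kx'^{\,l}\bigl(V(x)-V(x')\bigr)^{-\kappa}.$$

If $\kappa=0$, then $\zeta=1$. So $\chi(N)$ and all the Lefschetz numbers vanish.

If $\kappa\neq0$, then $V$ is not constant. In particular, $L$ bounds a disc of Maslov index two. The left side is homogeneous in $(x,x')$, hence so is $V(x)-V(x')$. Therefore $V(x)=c+c'x^{\pm r}$ for some $r\geq1$ and constants $c,c'$. Since $\zeta(0)=1$, we get $\zeta(y)=(1-y^r)^{-\kappa}$. So $\chi(N)=r\kappa$, and $\Lambda(\psi^j)$ is $r\kappa$ or $0$ according to whether $r$ divides $j$.\qed

\section{The topology of displaceable Lagrangians}\label{sec:topology}

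\subsection{Free circle actions}\label{sec:construction}

The following construction is in the spirit of the Lagrangian spheres in $\C P^{m-1}\times\C^m$ found in \cite{ALP}.

\begin{prop}\label{prop:construction}
Every closed connected manifold $P$ with a free circle action is a displaceable monotone Lagrangian of some geometrically bounded symplectic manifold.
\end{prop}

\begin{proof}
Let $X$ generate the action, and put $B=P/S^1$. Let the circle act diagonally on $T^*P\times\C$, with moment map
$$\Phi(q,p,z)=\langle p,X(q)\rangle+\tfrac12|z|^2.$$
The action is free. Put
$$M=\Phi^{-1}(\tfrac12)/S^1,\qquad L=\{p=0,\ |z|=1\}/S^1.$$
Then $L$ is a Lagrangian diffeomorphic to $P$.

\smallskip
\noindent\textit{Monotonicity.} The equation $\Phi=\frac12$ determines $\langle p,X\rangle$ in terms of $z$. So $M$ is a vector bundle over $B$, and $L$ is the unit circle bundle of a complex line subbundle. It follows that $\pi_2(M,L)\cong\Z$, generated by a unit disc in a fibre of that subbundle.

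Over an open set $U\subset B$ where $P$ is trivial, the pair $(M,L)$ is $(T^*U\times\C,\ U\times S^1)$. So the generator has positive area and Maslov index two.

\smallskip
\noindent\textit{Displacement.} Choose a Morse function on $B$, and let $f$ be its pull-back to $P$. Choose an equivariant map $s\colon P\to\C$ with $|s|>2$ wherever $df=0$. This is possible because there are finitely many critical orbits. For $R>0$, the Hamiltonian
$$Rf(q)+\operatorname{Re}\bigl(\overline{s(q)}\,z\bigr)$$
is invariant, so its flow descends to $M$.

Start at a point with $p=0$ and $|z|=1$. The flow fixes $q$. At time one it has translated $z$ by $\pm is(q)$, and it has changed $p$ by $\mp R\,df(q)$ plus a term bounded independently of $R$. If $|s(q)|>2$, the new $z$ is not on the unit circle. On the compact set $\{|s|\leq2\}$, the form $df$ is bounded away from zero, so the new $p$ is non-zero for large $R$. Thus $L$ is displaced. We may cut off the Hamiltonian away from the trace of $L$.

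\smallskip
\noindent\textit{Bounded geometry.} The Liouville flow $(q,p,z)\mapsto(q,cp,\sqrt c\,z)$ commutes with the circle action, and multiplies both $\omega$ and $\Phi$ by $c$. Choose a circle-invariant compatible almost complex structure that is preserved by this flow outside a compact set. Give $M$ the reduced structure and metric.

The Liouville flow identifies the part of $M$ where $|p|+|z|^2$ is comparable to $c$ with a bounded part of the reduction at level $1/(2c)$. It rescales the metric by $c$. As $c\to\infty$, these reductions converge smoothly to the reduction at level zero, which is smooth because the action is free. So $M$ is asymptotically conical. In particular it is complete, its curvature is bounded, and its injectivity radius is positive.
\end{proof}

In the next three subsections, $L$ is a displaceable monotone Lagrangian and $\kappa$ is given by Theorem \ref{thm:torsion}.

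\subsection{Spherical space forms}

\begin{prop}\label{prop:spherical}
If $L=S^{2m-1}/\pi$ is a spin spherical space form with $m\geq2$, then $L$ is diffeomorphic to $L(p;1,\dots,1)$.
\end{prop}

\begin{proof}
Let $E$ be an irreducible complex representation of $\pi$, of dimension $e$. Then $H^*(L;\End E)\cong H^*(S^{2m-1};\C)$. So \eqref{eq:pairs} has a single term, and $\chi(E,E)=m$. Theorem \ref{thm:torsion}(1) gives $m=\kappa e^2$. The trivial representation shows that $\kappa=m$. Hence every irreducible representation has dimension one.

So $\pi$ is abelian. It acts freely and orthogonally on a sphere, so it is cyclic, and $L=L(p;q_1,\dots,q_m)$. We may assume that $p\geq3$.

For each $p$-th root of unity $\alpha$, let $w_\alpha\in\C$ be the curvature of the character that sends the standard generator to $\alpha$. For $\zeta\neq1$, the character given by $\zeta$ is acyclic. Up to a root of unity, its torsion is $\prod_j(\zeta^{s_j}-1)^{-1}$, where $s_jq_j\equiv1$ modulo $p$ \cite[\S12]{Mi1}. Taking absolute values in Theorem \ref{thm:torsion}(2), we get
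\begin{equation}\label{eq:lens}
|w_{\alpha\zeta}-w_\alpha|^m=\prod_{j=1}^m|\zeta^{s_j}-1|\qquad\text{for all }\alpha\text{ and all }\zeta\neq1.
\end{equation}

So the $p$ points $w_\alpha$ are distinct, and the distance between two of them depends only on the ratio of their indices. The cyclic permutation $w_\alpha\mapsto w_{\alpha\exp(2\pi i/p)}$ therefore extends to an isometry of the plane. This isometry has an orbit of size $p\geq3$, so it is a rotation of order $p$. Hence there are $A>0$ and an integer $s$ prime to $p$ such that $|w_\zeta-w_1|=A|\zeta^s-1|$. Equation \eqref{eq:lens} becomes
$$A^m|\zeta^s-1|^m=\prod_{j=1}^m|\zeta^{s_j}-1|.$$

For every $k$ prime to $p$ we have $\prod_{\zeta\neq1}|\zeta^k-1|=p$. Multiplying the last equation over all $\zeta\neq1$ therefore gives $A=1$.

Now choose $\zeta$ with $\zeta^s=\exp(2\pi i/p)$. Each factor on the right is at least $|\zeta^s-1|$, with equality only if $s_j\equiv\pm s$. So all the $q_j$ agree up to sign modulo $p$. We change the generator and conjugate some coordinates, and obtain $L\cong L(p;1,\dots,1)$.
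\end{proof}

\subsection{Simply connected 5-manifolds}

\begin{prop}\label{prop:five}
If $L$ is a simply connected spin 5-manifold, then $L$ is a connected sum of copies of $S^2\times S^3$.
\end{prop}

\begin{proof}
Let $\F$ be any field, and put $\beta=\dim H^2(L;\F)$. The cohomology of $L$ has dimensions $1,\beta,\beta,1$ in degrees $0,2,3,5$, and vanishes otherwise. Every even degree here is smaller than every odd one. So in each pair $(a,b)$ of Lemma \ref{lem:pairs}, the class $a$ is odd and $b$ is even. There are $\beta+1$ pairs, and \eqref{eq:pairs} gives
$$\kappa=\chi(\F,\F)=\tfrac12\bigl((3\beta+5)-2\beta+(\beta+1)\bigr)=\beta+3.$$
Thus $\beta$ does not depend on the field, and $H_2(L;\Z)$ is free. By Smale \cite{Sm}, a simply connected spin 5-manifold is determined up to diffeomorphism by $H_2(L;\Z)$. The result follows.
\end{proof}

\subsection{Three-manifolds}

Let $L$ be an orientable 3-manifold with infinite fundamental group. It is automatically spin. Let $Z\subset\pi$ be the normal subgroup of elements with finitely many conjugates. Since $W$ is central, it lies in $\Z[Z]$. The first lemma is due to Damian \cite{Da}, and we recall its proof.

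\begin{lem}\label{lem:damian}
The subgroup $Z$ is non-trivial.
\end{lem}

\begin{proof}
Otherwise $W$ is an integer. Then the local systems $\Q$ and $\Q[\pi]$ have the same curvature. So their Floer cohomology is defined, and it vanishes because $L$ is displaceable.

The filtration of $C^+$ by powers of $t$ gives a spectral sequence that starts from $H^*(L;\Q[\pi])\cong H_{3-*}(\widetilde L;\Q)$. The universal cover $\widetilde L$ is simply connected and not compact. So this cohomology is non-zero, and it is concentrated in the odd degrees $1$ and $3$. All differentials vanish by parity. Hence the Floer cohomology is non-zero, which is a contradiction.
\end{proof}

The next lemma is the consequence of Theorem \ref{thm:torsion} that we need.

\begin{lem}\label{lem:covers}
There is $\varepsilon\in\{0,1\}$ with the following property. For every finite quotient $G$ of $\pi/Z$, the corresponding cover $L_G$ satisfies
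\begin{equation}\label{eq:covers}
2+\varepsilon-b_1(L_G)=\kappa\,|G|.
\end{equation}
\end{lem}

\begin{proof}
Since $W\in\Z[Z]$, every complex representation of $G$ has the same curvature as the trivial one. We compute $\chi(\C,E')$ from \eqref{eq:pairs}, for $E'$ irreducible.

If $E'$ is non-trivial, then $H^0(L;E')=H^3(L;E')=0$. All pairs have degrees $(2,1)$. So $\chi(\C,E')=-\dim H^1(L;E')$.

If $E'$ is trivial, there are two possibilities. Either there is one pair of degrees $(3,0)$, or there are two pairs of degrees $(1,0)$ and $(3,2)$. All the other pairs have degrees $(2,1)$. So $\chi(\C,\C)=2+\varepsilon-b_1(L)$, with $\varepsilon=0$ in the first case and $\varepsilon=1$ in the second. This $\varepsilon$ does not depend on $G$.

Now sum over the irreducible summands of the regular representation $\C[G]$. We get $\chi(\C,\C[G])=2+\varepsilon-b_1(L_G)$. By Theorem \ref{thm:torsion}(1), this equals $\kappa|G|$.
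\end{proof}

\begin{prop}\label{prop:three}
$L$ is a principal circle bundle over an orientable surface.
\end{prop}

\begin{proof}
A non-trivial free product other than $\Z/2*\Z/2$ has no non-trivial finite conjugacy class. So by Lemma \ref{lem:damian} and the Poincar\'e conjecture, $L$ is $\R P^3\#\R P^3$, or $S^1\times S^2$, or irreducible.

In the last case, $L$ has a finite cover whose fundamental group has non-trivial centre. By the Seifert fibre space theorem \cite{CJ,Ga} and geometrization, $L$ is Seifert fibred. We use the classification of Seifert manifolds by their geometry \cite{Sc,AFW}. The manifolds $S^1\times S^2$ and $T^3$ are principal circle bundles, and two cases remain.

\smallskip
\noindent\textbf{Case 1}: $L$ is $\R P^3\#\R P^3$, or $L$ is flat and not a torus. Then $G=\pi/Z$ is finite and non-trivial, and $b_1(L)\leq1$. For the trivial group, \eqref{eq:covers} gives $\kappa=2+\varepsilon-b_1(L)>0$. For $G$ it gives
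$$\kappa|G|=2+\varepsilon-b_1(L_G)\leq2+\varepsilon-b_1(L)=\kappa.$$
This is a contradiction.

\smallskip
\noindent\textbf{Case 2}: the geometry of $L$ is $\mathrm{Nil}$, $\mathbb H^2\times\R$ or $\widetilde{SL}_2$. Then $Z$ is generated by the regular fibre, and $\pi/Z$ is the fundamental group of the base orbifold $\Orb$. This group is infinite. Let $B$ be the surface underlying $\Orb$, and let $a_1,\dots,a_k\geq2$ be the multiplicities of the exceptional fibres. Then
$$\chi(\Orb)=\chi(B)-\sum_i\Bigl(1-\frac1{a_i}\Bigr).$$
Put $\eta=1$ if the Euler number of $L$ vanishes, and $\eta=0$ otherwise.

There are arbitrarily large finite quotients $G$ of $\pi/Z$ whose kernel is an orientable surface group. For these, $L_G$ is a principal circle bundle over a surface of Euler characteristic $|G|\chi(\Orb)$. Its Euler number vanishes exactly when $\eta=1$. So $b_1(L_G)=2-|G|\chi(\Orb)+\eta$, and \eqref{eq:covers} reads
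$$|G|\chi(\Orb)+\varepsilon-\eta=\kappa|G|.$$
Since $|G|$ is unbounded, we get $\kappa=\chi(\Orb)$ and $\varepsilon=\eta$. Equation \eqref{eq:covers} for the trivial group now gives
$$\chi(\Orb)=2+\eta-b_1(L).$$

Suppose that $B$ is non-orientable. Then the fibre is conjugate to its inverse, so $b_1(L)=b_1(B)=1-\chi(B)$. This gives $\chi(\Orb)>\chi(B)$, which is impossible.

So $B$ is orientable, and $b_1(L)=2-\chi(B)+\eta$. Hence $\chi(\Orb)=\chi(B)$, and there are no exceptional fibres.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The implication (2)$\Rightarrow$(1) is Proposition \ref{prop:construction}.

We prove (1)$\Rightarrow$(3). For the classes (b) and (c), this is Propositions \ref{prop:five} and \ref{prop:spherical}. For class (a) with $\pi$ infinite, it is Proposition \ref{prop:three}. For class (a) with $\pi$ finite, $L$ is a spherical space form by geometrization. Proposition \ref{prop:spherical} then shows that $L$ is $L(p,1)$, a principal circle bundle over $S^2$.

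Finally, we prove (3)$\Rightarrow$(2). This is clear for class (a). The lens space $L(p;1,\dots,1)$ is a principal circle bundle over a complex projective space. For class (b), take the principal circle bundle over the connected sum of $r+1$ copies of $\C P^2$ with Euler class $(1,\dots,1)$. This class is primitive, and it reduces to $w_2$ of the base. So the total space is simply connected and spin, and the Gysin sequence gives $H_2\cong\Z^r$. By Smale's theorem, it is the connected sum of $r$ copies of $S^2\times S^3$.\qed

\end{document}
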